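\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\al}{\alpha}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\ka}{\kappa}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\ep}{\varepsilon}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title[Hypergeometric solutions and dynamical equations]
{Hypergeometric Solutions of Dynamical Difference Equations for all Simple and
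Symmetrizable Kac--Moody Lie Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Tarasov and Varchenko attached a system of dynamical difference equations to every simple
Lie algebra and conjectured that the hypergeometric solutions of the trigonometric KZ
equations solve it. Markov and Varchenko proved this for $sl_N$. We prove the conjecture for
all simple Lie algebras. We also extend the equations and the theorem to all symmetrizable
Kac--Moody algebras, where the imaginary roots contribute additional factors.
\end{abstract}

\maketitle

\noindent{\bf Mathematics subject classification:} Primary 32G34; Secondary 17B67, 33C70.

\section{Introduction}

The double integral
\[
I(z,a_1,a_2)=\iint_{0<t_1<t_2<z}t_1^{a_1-1}t_2^{a_2}(t_2-t_1)^{c-1}(z-t_2)^{b-1}\,dt_1dt_2
\]
obeys a first order differential equation in $z$, and it obeys the difference equation
\begin{equation}\label{toy}
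I(z,a_1+1,a_2)=z\cdot\frac{a_1+a_2+c}{a_1+a_2+b+c}\cdot\frac{a_1}{a_1+c}\;I(z,a_1,a_2).
\end{equation}
The two fractions come from two integrations by parts. One rescales $t_1$ alone, the other
rescales $t_1$ and $t_2$ together. They correspond to the roots $\al_1$ and $\al_1+\al_2$ of $sl_3$.

For a simple Lie algebra $\g$ the differential equation becomes the system of trigonometric
KZ equations, which has hypergeometric solutions \cite{SV,Ch}. The analogues of (\ref{toy}) are the
dynamical difference equations of Tarasov and Varchenko \cite{TV}. The two systems are
compatible. This was shown in \cite{TV} outside the types $E_8$, $F_4$, $G_2$, and in \cite{EV} for
all types. Tarasov and Varchenko conjectured that the hypergeometric solutions of the first
system solve the second. Markov and Varchenko \cite{MV} proved the conjecture for $sl_N$, using
special PBW-bases and the fact that all fundamental coweights of $sl_N$ are minuscule. To our
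knowledge the other types have remained open. The rational limit of the conjecture is proved
in \cite{FMTV}.

We prove the conjecture for every simple Lie algebra, for arbitrary highest weight modules and
arbitrary cycles of integration. The argument needs only a nondegenerate invariant form. It
therefore applies to every symmetrizable Kac--Moody algebra, and in fact to the contragredient
Lie algebra of any complex symmetric matrix. In this generality we define the dynamical
equations, prove that the hypergeometric integrals satisfy them, and deduce that they are compatible
with the KZ equations. For simple $\g$ we obtain a formula for a determinant of
hypergeometric integrals in which the unknown periodic function of \cite{TV,MV} is replaced by a constant.

The proof deforms the rational factor of the integrand by a real parameter, the slope. When the
slope crosses a wall, the change of the integrand is controlled by the vector fields that rescale groups
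of variables, as in (\ref{toy}). Integration by parts along these fields produces a recursion of the
type introduced in \cite{ABRR}.

Several ingredients come from earlier work. The expression of a dynamical operator through that
recursion is due to \cite{EV,MV}, and the use of an extra tensor factor at the origin is taken from
\cite{MV}. Slopes and ordered products of wall operators follow Okounkov and Smirnov \cite{OS}, who
constructed dynamical $q$-difference equations for quiver varieties. Zhu \cite{Z} extended their
construction, with its compatibility properties, to quantum loop groups of shuffle type. For quiver
varieties, Mellin--Barnes solutions of the $q$-difference equations were found by Aganagic and
Okounkov \cite{AO}, see also \cite{D}. Our proofs do not use these results on $q$-difference equations.

Sections \ref{sKZ}--\ref{sHG} define the equations and the integrals. The results are stated in
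Section \ref{sMain}. Section \ref{sSlope} contains the wall-crossing formula, which is proved in
Sections \ref{sGroup} and \ref{sWall}. The results are derived from it in Sections \ref{sProof} and
\ref{sAppl}. Appendix A verifies the KZ equations in our setting. Appendix B gives explicit formulae for
$sl_N$, for $G_2$ and for affine Lie algebras.

\section{Trigonometric KZ equations}\label{sKZ}

\subsection{Preliminaries}\label{prelim}
Let $\h$ be a finite-dimensional complex vector space with a nondegenerate symmetric bilinear form
$(\,,\,)$, by which we identify $\h$ with $\h^*$. Let $\al_1,\dots,\al_r\in\h$ be linearly independent.
Take the Lie algebra generated by $\h$ and $e_k,f_k$, $k=1,\dots,r$, with the relations
\[
[h,h']=0,\quad [h,e_k]=(h,\al_k)e_k,\quad [h,f_k]=-(h,\al_k)f_k,\quad [e_k,f_l]=\delta_{k,l}\,\al_k,
\]
and let $\g$ be its quotient by the largest ideal that meets $\h$ trivially. All finite-dimensional
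simple Lie algebras and all symmetrizable Kac--Moody algebras arise in this way. Below, ``simple''
always means finite-dimensional simple.

We use the following facts from \cite[Chapters 1, 2]{K}. We have $\g=\n_-\oplus\h\oplus\n_+$, where
$\n_+$ is generated by the $e_k$ and $\n_-$ by the $f_k$. The root spaces in
$\n_\pm=\oplus_{\al\in\Sigma_+}\g_{\pm\al}$ are finite-dimensional. The form extends to a nondegenerate
invariant symmetric form on $\g$, which pairs $\g_\al$ with $\g_{-\al}$, and $(e_k,f_l)=\delta_{k,l}$.
If $(\al_k,\al_l)=0$, then $[f_k,f_l]=0$.

Put $Q^+=\oplus_k\Z_{\ge0}\al_k$ and write $\beta\le\beta'$ if $\beta'-\beta\in Q^+$. Put
\[
\h_\R=\{s\in\h\mid (s,\al_k)\in\R\text{ for all }k\},\qquad
P^\vee_+=\{\om\in\h\mid(\om,\al_k)\in\Z_{\ge0}\text{ for all }k\}.
\]
The coproduct and the antipode of $U(\g)$ are denoted by $\Delta$ and $A$.

Throughout, $V=V_1\otimes\dots\otimes V_n$, where $V_j$ is a quotient of the Verma module with highest
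weight $\La_j\in\h$ and highest vector $v_j$. We fix a weight subspace $V[\nu]$, where
\[
\nu=\sum_j\La_j-\nu_0,\qquad \nu_0=\sum_km_k\al_k\in Q^+,\qquad m=\sum_km_k .
\]
The points $z_j=e^{y_j}$, $j=1,\dots,n$, are distinct. For $s\in\h$, let $s^{(j)}$ be the action of $s$ on
the $j$-th factor of $V$, and let $z^s=\exp(\sum_jy_js^{(j)})$.

\subsection{KZ equations}
Let $\{h_k\}$ be an orthonormal basis of $\h$, and let $\{e^p_\al\}$, $\{e^p_{-\al}\}$ be dual bases of
$\g_\al$, $\g_{-\al}$. Put
\[
\Om_\al=\sum_pe^p_{-\al}\otimes e^p_\al,\qquad
\Om^-=\frac12\sum_kh_k\otimes h_k+\sum_{\al\in\Sigma_+}\Om_\al .
\]
Let $\Om^+$ be $\Om^-$ with the factors transposed, $\Om=\Om^++\Om^-$, and
$r(z)=(\Om^+z+\Om^-)/(z-1)$. The {\it trigonometric KZ equations} with parameters $\ka\in\C$,
$\la\in\h$ are $\nabla_i(\ka,\la)v=0$, $i=1,\dots,n$, where
\[
\nabla_i(\ka,\la)=\ka z_i\frac{\partial}{\partial z_i}-\la^{(i)}-\sum_{j\ne i}r(z_i/z_j)^{(ij)} .
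\]
On $V[\nu]$ only finitely many roots contribute to these operators.

\section{Dynamical difference equations}\label{sDyn}

The {\it dynamical equations} for a $V[\nu]$-valued function have the form
\begin{equation}\label{dyn}
v(z,\la+\ka\om)=K_\om(z,\la)\,v(z,\la),\qquad\om\in P^\vee_+ .
\end{equation}

\subsection{Simple Lie algebras, \cite{TV}}\label{dynsimple}
Let $\g$ be simple. For $\al\in\Sigma_+$ put $\al^\vee=2\al/(\al,\al)$, and choose $E_\al\in\g_\al$,
$F_\al\in\g_{-\al}$ with $[E_\al,F_\al]=\al^\vee$. On $V[\nu]$ define
\begin{equation}\label{Balpha}
\B^\al_V(\la)=\sum_{k\ge0}\frac{F_\al^kE_\al^k}{k!\,\prod_{l=1}^k\big((\la-\nu/2,\al^\vee)-l\big)},
\qquad
\B_V^{[\al,j]}(z,\la)=z^{-s}\,\B^\al_V(\la+\ka s)\,z^s .
\end{equation}
The terms with $V[\nu+k\al]=0$ are omitted. In the second formula $j\in\Z$, and $s$ is any vector with
$(s,\al)=j$.

The hyperplanes $(s,\al)=j$ cut $\h_\R$ into alcoves. Let $\mathcal A$ be the alcove on which
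$-1<(s,\al)<0$ for all $\al\in\Sigma_+$. It is separated from $\mathcal A+\om$ by the hyperplanes with
$\al\in\Sigma_+$, $0\le j<(\om,\al)$. Choose a shortest gallery from $\mathcal A$ to $\mathcal A+\om$, that
is, a reduced decomposition of the translation in the extended affine Weyl group. It crosses each of these
hyperplanes once, in some order $[\al^1,j_1],\dots,[\al^L,j_L]$. Put
\begin{equation}\label{Ksimple}
K_\om(z,\la)=z^\om\,\B_V^{[\al^L,j_L]}(z,\la)\cdots\B_V^{[\al^1,j_1]}(z,\la).
\end{equation}
For the fundamental coweights $\om=\om_k^\vee$, equations (\ref{dyn}) are the dynamical equations of
\cite[Section 4]{TV}. If $\g=sl_N$, then only $j=0$ occurs in them, and they are the equations of \cite{MV}.

We call $\la$ {\it admissible} if no denominator in (\ref{Ksimple}) vanishes. This means that
$(\la-\frac12(\nu+k\al),\al)+j\ka\ne0$ whenever $0\le j<(\om,\al)$, $k\ge1$ and $V[\nu+k\al]\ne0$.

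\subsection{The general case}\label{dyngeneral}
Let $\g$ be as in Section \ref{prelim}. For $s\in\h_\R$ put
$\Sigma_s=\{\al\in\Sigma_+\mid(s,\al)\in\Z\}$, and let $Q_s$ be the additive monoid generated by
$\Sigma_s$. Put
\[
d_\beta(\la)=\big(\la-\tfrac12(\nu+\beta),\,\beta\big).
\]
We call $\la$ {\it $s$-regular} if $d_\beta(\la)\ne0$ for all nonzero $\beta\in Q_s$ with $V[\nu+\beta]\ne0$.
For such $\la$ define linear maps $J_\beta(\la):V[\nu]\to U(\n_-)[-\beta]\otimes V[\nu+\beta]$ as follows.
Put $J_0v=1\otimes v$. Put $J_\beta=0$ if $\beta\notin Q_s$ or $V[\nu+\beta]=0$. For the remaining
$\beta$, which are finite in number, use the recursion
\begin{equation}\label{abrr}
d_\beta(\la)\,J_\beta(\la)=-\sum_{\al\in\Sigma_s}\Om_\al\,J_{\beta-\al}(\la).
\end{equation}
Here the first factor of $\Om_\al$ multiplies $U(\n_-)$ from the left, and the second acts on $V$. Define
an operator on $V[\nu]$ by
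\[
\B_{s,V}(\la)=\sum_\beta\mu\circ J_\beta(\la),\qquad\text{where }\ \mu(a\otimes v)=A(a)v .
\]
If $\Sigma_s$ is empty, then $\B_{s,V}=1$. If $\g$ is simple and $\Sigma_s=\{\al\}$, then
$\B_{s,V}=\B^\al_V$, because $d_{k\al}(\la)=\frac k2(\al,\al)\big((\la-\nu/2,\al^\vee)-k\big)$.

Choose $s_0\in\h_\R$ such that
\begin{equation}\label{s0}
(s_0,\al_k)<0\ \text{ for all }k,\qquad(s_0,\nu_0)>-1 .
\end{equation}
A {\it wall} is a hyperplane $(s,\beta)=j$ in $\h_\R$ with $0<\beta\le\nu_0$ and $j\in\Z$. The points $s_0$
and $s_0+\om$ lie on no wall. Let $s_1,\dots,s_L$ be the successive points at which the segment from $s_0$
to $s_0+\om$ meets the walls. Put
\begin{equation}\label{Kgeneral}
K_\om(z,\la)=z^\om\,\big(z^{-s_L}\B_{s_L,V}(\la+\ka s_L)z^{s_L}\big)\cdots
\big(z^{-s_1}\B_{s_1,V}(\la+\ka s_1)z^{s_1}\big).
\end{equation}
Here $\la$ is called {\it admissible} if $\la+\ka s_p$ is $s_p$-regular for $p=1,\dots,L$. This excludes
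finitely many hyperplanes. Up to the scalar factor $\prod_jz_j^{(\om,\La_j)}$, the operator $K_\om$ is
rational in $z,\la,\ka$. If $\g$ is simple and $s_0\in\mathcal A$ is generic, then each $\Sigma_{s_p}$ has at
most one element, and (\ref{Kgeneral}) is (\ref{Ksimple}) for the gallery traced by the segment.

\section{Hypergeometric solutions of the trigonometric KZ equations}\label{sHG}

Take variables $t_a=e^{x_a}$, $a=1,\dots,m$, and give colour $k$ to $m_k$ of them. If $t_a$ has colour $k$,
write $\al_{(a)}=\al_k$ and $f_{(a)}=f_k$. For $S\subset\{1,\dots,m\}$ put
\[
\al_S=\sum_{a\in S}\al_{(a)},\qquad \partial_S=\sum_{a\in S}t_a\frac{\partial}{\partial t_a}.
\]

{\bf The function $\Phi$.} As in \cite{MV}, put
\begin{align}
\Phi(z,t;\la)={}&\prod_{i<j}(z_i-z_j)^{(\La_i,\La_j)}\prod_{a,j}(t_a-z_j)^{-(\al_{(a)},\La_j)}
\prod_{a<b}(t_a-t_b)^{(\al_{(a)},\al_{(b)})}\label{Phi}\\
&\times\prod_at_a^{-(\al_{(a)},\,\la-\nu/2-\al_{(a)}/2)}\prod_jz_j^{(\La_j,\,\la-\nu/2+\La_j/2)} .\notag
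\end{align}
In terms of $[x]=2\sinh(x/2)$ the same function is
\begin{align}
\Phi={}&\prod_{i<j}[y_i-y_j]^{(\La_i,\La_j)}\prod_{a,j}[x_a-y_j]^{-(\al_{(a)},\La_j)}
\prod_{a<b}[x_a-x_b]^{(\al_{(a)},\al_{(b)})}\cdot\chi_\la,\label{Phisym}
\end{align}
where $\chi_s=\prod_jz_j^{(s,\La_j)}\prod_at_a^{-(s,\al_{(a)})}$ for $s\in\h$.

\smallskip
{\bf The rational function $\phi$.} A {\it distribution} $w=(w_1,\dots,w_n)$ is a list of $n$ words, possibly
empty, in which each of the letters $1,\dots,m$ occurs exactly once. Let $f_wv\in V[\nu]$ be the tensor
product whose $j$-th factor is $f_{(a_1)}\cdots f_{(a_k)}v_j$, where $w_j=(a_1,\dots,a_k)$. For the letter
$a=a_p$ of this word put
\[
\beta^w_a=\al_{(a_1)}+\dots+\al_{(a_p)},\qquad
t^w_a=t_{a_{p+1}}\ \text{ if }p<k,\qquad t_a^w=z_j\ \text{ if }p=k .
\]
The weight function of \cite{SV} is
\[
\phi(z,t)=\sum_w\ \prod_{a=1}^m\frac1{t_a-t_a^w}\ f_wv .
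\]
For $sl_N$ it is, up to a constant, the symmetrization of the function used in \cite{MV}, see Appendix B.

Let $\D\subset\C^m$ be the union of the hyperplanes $t_a=0$, of the hyperplanes $t_a=z_j$ with
$f_{(a)}v_j\ne0$, and of the hyperplanes $t_a=t_b$ with $(\al_{(a)},\al_{(b)})\ne0$. Outside $\D$ the
branches of $\Phi$ are holomorphic and nonzero, and $\phi$ is regular by Lemma \ref{lSlope}.

\smallskip
{\bf The integrals.} Let $\ka\ne0$. A {\it hypergeometric solution} is a function
\[
v(z,\la)=\int_{\gamma(z)}\Phi(z,t;\la)^{1/\ka}\phi(z,t)\,dt_1\cdots dt_m,
\]
where $\gamma(z)$ is a horizontal family of twisted $m$-cycles in $\C^m\setminus\D$ for the function
$\Phi^{1/\ka}$. No symmetry of the cycles is required. We have
$\Phi(z,t;\la+\ka\om)^{1/\ka}=\chi_\om\,\Phi(z,t;\la)^{1/\ka}$, and $\chi_\om$ is a Laurent monomial in $t$
for $\om\in P^\vee_+$. The value $v(z,\la+\ka\om)$ is defined with the same cycles.

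For vector-valued rational functions of $t$, regular outside $\D$, we write $\psi_1\sim\psi_2$ if
\begin{equation}\label{equiv}
\psi_1-\psi_2=\sum_{a=1}^m\Big(\ka\frac{\partial\vartheta_a}{\partial t_a}
+\frac{\partial\log\Phi(z,t;\la)}{\partial t_a}\,\vartheta_a\Big)
\end{equation}
with rational functions $\vartheta_a$ regular outside $\D$. This relation makes sense for $\ka=0$ as well,
and it is preserved by linear maps that do not depend on $t$. If $\ka\ne0$ and $\psi_1\sim\psi_2$, then
$\Phi^{1/\ka}\psi_1$ and $\Phi^{1/\ka}\psi_2$ have the same integral over every cycle.

\begin{theorem}[cf. \cite{SV,Ch}]\label{tKZ}
For $\ka\ne0$ we have $\Phi^{-1/\ka}\,\nabla_i(\ka,\la)(\Phi^{1/\ka}\phi)\sim0$. Hence every hypergeometric
solution satisfies the trigonometric KZ equations.
\end{theorem}

A proof in the present generality is included in Appendix A.

\smallskip
{\bf Loop integrals.} For the applications we need explicit contours. Suppose that the numbers $\im y_j$
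are distinct and lie in $(0,1)$. Take $0<\delta<1$ with $2\delta<|\im(y_i-y_j)|$ for $i\ne j$. Given a
distribution $w$, let $x_a$ run counterclockwise along the boundary of the half-strip
\[
\re(x-y_j)\le\delta/p,\qquad|\im(x-y_j)|\le\delta/p,
\]
if $a$ is the $p$-th letter of $w_j$. Thus the $t_a$ run over nested loops that start at $0$ and go around
the points $z_j$. Fix logarithms of the factors of $\Phi$ on this contour, and let $u_w(z,\la)$ be the
integral of $\Phi^{1/\ka}\phi$ over it.

On the contour, the quantities $|t_a-z_j|$ and $|t_a-t_b|/\max(|t_a|,|t_b|)$ are bounded away from $0$ and
$\infty$, and the arguments of all factors of $\Phi$ are bounded. We call $\la$ {\it large} if all numbers
$-\re\big((\la,\al_k)/\ka\big)$ exceed a sufficiently big constant. The constant depends on $\ka$ and on the
orders of the poles of the rational functions under consideration, and it can be chosen uniformly for
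$|\ka|\ge1$. For large $\la$ the integrals converge absolutely and can be differentiated in $z$, and
integration by parts has no boundary terms. So the relation $\sim$ can be integrated over these contours too.

\section{The main result}\label{sMain}

The first theorem is the conjecture of \cite{TV}.

\begin{theorem}\label{main}
Let $\g$ be any simple Lie algebra, $V$ a tensor product of highest weight $\g$-modules, $\ka\ne0$ and
$\om\in P^\vee_+$. Let $K_\om$ be the operator (\ref{Ksimple}). Then every hypergeometric solution of the
trigonometric KZ equations with values in $V[\nu]$ satisfies
\[
v(z,\la+\ka\om)=K_\om(z,\la)\,v(z,\la)
\]
at every admissible $\la$.
\end{theorem}

It is a special case of an identity between the integrands.

\begin{theorem}\label{maingen}
Let $\g$ be any Lie algebra of Section \ref{prelim}, for example a symmetrizable Kac--Moody algebra. Let
$\ka\in\C$ and $\om\in P^\vee_+$. Let $K_\om$ be given by (\ref{Kgeneral}) or, for simple $\g$, by
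(\ref{Ksimple}). Then for every admissible $\la$
\[
\chi_\om\,\phi\ \sim\ K_\om(z,\la)\,\phi .
\]
In particular, if $\ka\ne0$, every hypergeometric solution satisfies the dynamical equations (\ref{dyn}).
\end{theorem}

Both theorems are proved in Section \ref{sProof}.

\smallskip
{\bf Remark.} Admissibility cannot be dropped. Let $\g=sl_2$, let $V$ be the Verma module with highest weight
$0$, and let $\nu=-\al_1$, $\la=0$. Then $\Phi=1$ and $\phi=f_1v_1/(t_1-z_1)$. A small circle around $t_1=0$
gives $v(z,0)=0$ and $v(z,\ka\om_1^\vee)\ne0$. So no equation of the form (\ref{dyn}) holds at this $\la$.

\smallskip
For $\ka=0$ the right side of (\ref{equiv}) vanishes at the critical points of $\Phi$. Hence the Bethe vectors
diagonalize the dynamical operators in the following sense.

\begin{corollary}
Let $\ka=0$, let $\la$ be admissible, and let $t\notin\D$ be a critical point of $\Phi(z,\,\cdot\,;\la)$. Then
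$K_\om(z,\la)\,\phi(z,t)=\chi_\om(z,t)\,\phi(z,t)$.
\end{corollary}

\begin{theorem}\label{tCompat}
Let $\g$ be any Lie algebra of Section \ref{prelim}. The vectors $u_w(z,\la)$ span $V[\nu]$ for $(z,\la,\ka)$
in a nonempty open set. The operator $K_\om$ does not depend on the choice of $s_0$ or of the gallery, and for
$\om,\om'\in P^\vee_+$
\begin{align*}
K_{\om+\om'}(z,\la)&=K_{\om'}(z,\la+\ka\om)\,K_\om(z,\la),\\
\nabla_i(\ka,\la+\ka\om)\,K_\om(z,\la)&=K_\om(z,\la)\,\nabla_i(\ka,\la).
\end{align*}
\end{theorem}

For simple $\g$ these two identities are the compatibility theorem of \cite{TV,EV}. The first assertion shows
that the integrals determine $K_\om$. In particular, the contribution of the imaginary roots to
(\ref{Kgeneral}) is forced.

\smallskip
{\bf Application to determinants.} Let $\g$ be simple. Put $\varrho_{\al,k}=\dim F_\al^kV[\nu+k\al]$ and
\begin{align*}
\Theta(z,\la)={}&\prod_jz_j^{\tr\la^{(j)}/\ka}\prod_{i<j}[y_i-y_j]^{\tr\Om^{(ij)}/\ka}\\
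&\times\prod_{\al\in\Sigma_+}\prod_{k\ge1}
\left(\frac{\Gamma\big(1-\frac1\ka(\la-\frac12(\nu+k\al),\al)\big)}
{\Gamma\big(1-\frac1\ka(\la+\frac12(\nu+k\al),\al)\big)}\right)^{\varrho_{\al,k}},
\end{align*}
where the traces are taken on $V[\nu]$.

\begin{theorem}\label{tDet}
Let $\g$ be simple and $\ka\ne0$. Let $w^1,\dots,w^d$ be distributions such that the vectors $f_{w^l}v$ form a
basis of $V[\nu]$. Then, in this basis and for large $\la$,
\[
\det\big(u_{w^1}(z,\la),\dots,u_{w^d}(z,\la)\big)=c\ \Theta(z,\la),
\]
where $c$ is independent of $\la$ and locally constant in $z$. If $|\ka|$ is sufficiently big, then $c\ne0$.
\end{theorem}

We do not compute the constant $c$. Theorems \ref{tCompat} and \ref{tDet} are proved in Section \ref{sAppl}.

\smallskip
{\bf Example.} Let $n=1$, let $V$ be finite-dimensional and irreducible, and let $\nu$ lie in the Weyl group
orbit of $\La_1$. Then $\dim V[\nu]=1$. We have $\varrho_{\al,k}=1$ for $1\le k\le-(\nu,\al^\vee)$, and
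$\varrho_{\al,k}=0$ otherwise. The factors with $k<-(\nu,\al^\vee)$ cancel. If $f_wv\ne0$, we obtain a formula of
Selberg type for every simple Lie algebra:
\[
u_w(z,\la)=c\,z_1^{(\la,\nu)/\ka}\prod_{\al\in\Sigma_+,\ (\nu,\al)<0}
\frac{\Gamma\big(1-\frac1\ka(\la+\frac12\nu,\al)\big)}{\Gamma\big(1-\frac1\ka(\la-\frac12\nu,\al)\big)}\ f_wv .
\]

\section{Weight functions with a slope}\label{sSlope}

For $s\in\h_\R$ put $n_s^-(\beta)=\lceil(s,\beta)\rceil$ and $n_s^+(\beta)=\lfloor(s,\beta)\rfloor+1$, and define
\[
\phi_s^\pm(z,t)=\sum_w\ \prod_{a=1}^m\frac{(t_a^w/t_a)^{n_s^\pm(\beta_a^w)}}{t_a-t_a^w}\ f_wv .
\]
We call $s$ the slope. Outside the walls the two functions coincide and are locally constant in $s$. There we
denote them by $\phi_s$. Suppose that a path passes through a point $s$, and that every linear function
$(\,\cdot\,,\beta)$, $0<\beta\le\nu_0$, which is an integer at $s$ increases strictly along the path near $s$.
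Then the weight function changes from $\phi_s^-$ to $\phi_s^+$.

\begin{lemma}\label{lSlope}
The functions $\phi_s^\pm$ are regular outside $\D$. If $s_0$ satisfies (\ref{s0}), then $\phi_{s_0}=\phi$ and
$z^\om\phi_{s_0+\om}=\chi_\om\phi$.
\end{lemma}

\begin{proof}
A pole at $t_a=z_j$ occurs only in terms that contain $f_{(a)}v_j$. A pole at $t_a=t_b$ is simple and occurs
only if $a,b$ are neighbours in a word. Transposing these neighbours changes the sign of the scalar residue. So
the poles cancel if $[f_{(a)},f_{(b)}]=0$.

For $0<\beta\le\nu_0$ we have $n^\pm_{s_0}(\beta)=0$ and $n^\pm_{s_0+\om}(\beta)=(\om,\beta)$. For any $s\in\h$
the product over each word telescopes, and gives
\begin{equation}\label{telescope}
\prod_a(t_a^w/t_a)^{(s,\beta_a^w)}\ z^sf_wv=\chi_s\,f_wv .
\end{equation}
Apply this with $s=\om$.
\end{proof}

The main step of the paper is the following wall-crossing formula.

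\begin{theorem}\label{tWall}
Let $s\in\h_\R$, and let $\la+\ka s$ be $s$-regular. Then
\[
\phi_s^+\ \sim\ z^{-s}\,\B_{s,V}(\la+\ka s)\,z^s\,\phi_s^- .
\]
\end{theorem}

The proof is given in Section \ref{sWall}.

\smallskip
{\bf Example.} Let $n=1$, $\nu_0=\al_1+\al_2$ and $(\al_1,\al_2)\ne0$. Let $0<(s,\al_1)<1$ and $(s,\nu_0)=0$.
The elements $f=[f_1,f_2]$ and $e=[e_1,e_2]/(\al_1,\al_2)$ are dual. Put
\[
\psi=\frac1{t_1(t_1-t_2)},\qquad
\tau=\frac{(\al_1,\La_1)\,t_1}{t_1-z_1}+\frac{(\al_2,\La_1)\,t_2}{t_2-z_1}.
\]
One computes $\phi_s^+-\phi_s^-=-\psi fv_1$ and $e\phi_s^-=\tau\psi v_1$. The choice $\vartheta_a=t_a\psi$ in
(\ref{equiv}) gives $\tau\psi\sim-d_{\nu_0}(\la)\psi$. Hence
$\phi_s^+\sim\big(1+fe/d_{\nu_0}(\la)\big)\phi_s^-$.

\section{The generating function of the weight functions}\label{sGroup}

\subsection{Definition and factorization}
Fix $s\in\h_\R$, and assume that $t_1,\dots,t_m,z_1,\dots,z_n$ are distinct. Let
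$R=\C[\ep_1,\dots,\ep_m]/(\ep_1^2,\dots,\ep_m^2)$. We extend scalars to $R$ in all spaces, maps and tensor
products. The coefficient of $\ep_S=\prod_{a\in S}\ep_a$ in an element $X$ is denoted by $X_S$. Let $D_a$ be the
derivation of $R$ that fixes $\ep_S$ if $a\in S$ and kills it otherwise. Put $\hat f_a=\ep_af_{(a)}$ and
\[
q_\theta(x)=\frac{e^{-\theta x}}{1-e^{-x}},\qquad\theta^\pm(\beta)=n_s^\pm(\beta)-(s,\beta).
\]
Thus $0\le\theta^-<1$ and $0<\theta^+\le1$. Define functions of $y\in\C$ with values in $U(\n_-)\otimes R$ by
\begin{equation}\label{G}
G^\pm(y)=\sum_{k\ge0}\ \sum_{(a_1,\dots,a_k)}\ \prod_{p=1}^kq_{\theta^\pm(\beta_p)}(x_{a_p}-x_{a_{p+1}})\
\hat f_{a_1}\cdots\hat f_{a_k}.
\end{equation}
The inner sum is over words with distinct letters, $\beta_p=\al_{(a_1)}+\dots+\al_{(a_p)}$, and $x_{a_{k+1}}=y$.
This is a trigonometric version of the elliptic weight function of \cite{FV}. Put
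\[
W^\pm=G^\pm(y_1)v_1\otimes\dots\otimes G^\pm(y_n)v_n .
\]
We have
\begin{equation}\label{kernel}
q_{\theta^\pm(\beta)}(x_a-x_b)=\Big(\frac{t_a}{t_b}\Big)^{(s,\beta)}\Big(\frac{t_b}{t_a}\Big)^{n_s^\pm(\beta)}
\frac{t_a}{t_a-t_b},
\end{equation}
so (\ref{telescope}) gives
\begin{equation}\label{Wphi}
\frac{\chi_s}{t_1\cdots t_m}\ W^\pm_{\{1,\dots,m\}}=z^s\phi_s^\pm .
\end{equation}
From now on we write $G=G^-$ and $W=W^-$.

Let $\sigma$ be the automorphism that multiplies vectors of weight $\beta$ by $e^{2\pi\ii(s,\beta)}$. Consider
meromorphic functions $F(y)$ with values in a finite-dimensional subspace of $U(\g)\otimes R$ or of its tensor
square. We call $F$ {\it tame} if $F(y+2\pi\ii)=\sigma F(y)$ and $F$ is bounded for big $|\re y|$. The eigenvalues
of $\sigma$ have absolute value one. So by Liouville's theorem {\it a tame function without poles is constant}.
Sums and products of tame functions are tame. So is the inverse of a tame function that equals $1$ modulo
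$\ep_1,\dots,\ep_m$. We write $F(\pm\infty)$ for the limits as $\re y\to\pm\infty$.

\begin{lemma}\label{lG}
{\rm(a)} The functions $G^\pm$ are tame, and their poles lie in the sets $x_a+2\pi\ii\Z$. We have
\[
G^\pm(y)=P_a^\pm(y)\,L_a(y),\qquad L_a(y)=1+\frac{\hat f_a}{x_a-y},
\]
where $P_a^\pm$ is regular at $y=x_a$.

{\rm(b)} We have $G(+\infty)=1$, the limit $C=G(-\infty)$ exists, and $G^+=C^{-1}G$.

{\rm(c)} We have $\Delta G=G\otimes G$. Consequently $\log G(y)\in\n_-\otimes R$ and
$\log C\in\oplus_{\al\in\Sigma_s}\g_{-\al}\otimes R$, and
\begin{equation}\label{Wplus}
W^+=A(C)\,W .
\end{equation}
\end{lemma}

For $s=0$, part (c) is a form of the product formula of \cite{RSV}.

\begin{proof}
As a function of $y$, the kernel $q_\theta(x-y)$ has poles only in $x+2\pi\ii\Z$, with polar part $1/(x-y)$ at $x$.
It is multiplied by $e^{2\pi\ii\theta}$ under $y\mapsto y+2\pi\ii$. For $0\le\theta\le1$ its limits at $-\infty$
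and $+\infty$ are $\delta_{\theta,0}$ and $-\delta_{\theta,1}$. In a term of (\ref{G}) only the last kernel depends
on $y$. Hence $G^\pm$ are tame and $G(+\infty)=G^+(-\infty)=1$. The element $C$ is obtained from the sum for $G$ by
replacing the last kernel by $1$ if $(s,\beta_k)\in\Z$, and by $0$ otherwise.

Let $G^\pm_{[a]}$ be $G^\pm$ at $\ep_a=0$. It is regular at $x_a$. The terms of (\ref{G}) that are singular at
$x_a$ are those with $a_k=a$, and their total polar part is $G^\pm_{[a]}(x_a)\hat f_a/(x_a-y)$. Therefore
$G^\pm L_a^{-1}=G^\pm(y)-G^\pm_{[a]}(y)\hat f_a/(x_a-y)$ is regular at $x_a$. This proves (a).

By (a), the tame function $G^+G^{-1}$ has no poles. Its value at $-\infty$ is $C^{-1}$. This proves (b).

Since $\ep_a^2=0$, we have $\Delta L_a=L_a\otimes L_a$. So the tame function $\Delta(G)(G\otimes G)^{-1}$ has no
poles. It equals $1$ at $+\infty$. Hence $G$ and $C$ are group-like, and their logarithms are primitive. Moreover
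$\sigma C=C$, which gives the assertion on $\log C$. Finally, $A(C)=C^{-1}$ acts on $V$ as
$C^{-1}\otimes\dots\otimes C^{-1}$, and (\ref{Wplus}) follows from (b).
\end{proof}

Write $P_a=P_a^-$ and put
\[
\eta_a=P_a(x_a)\,\hat f_a\,P_a(x_a)^{-1}=\sum_{\al\in\Sigma_+}\eta_{a,\al},\qquad
\eta_{a,\al}\in\g_{-\al}\otimes\ep_aR .
\]

\begin{lemma}\label{lD}
We have
\[
(D_aG)\,G^{-1}=\sum_{\al\in\Sigma_+}q_{\theta^-(\al)}(x_a-y)\,\eta_{a,\al},\qquad
D_aC=\sum_{\al\in\Sigma_s}\eta_{a,\al}\,C .
\]
\end{lemma}

\begin{proof}
Near $x_b$ we have $(D_aG)G^{-1}=(D_aP_b)P_b^{-1}+\delta_{a,b}\,P_b\hat f_bP_b^{-1}/(x_b-y)$. So the two sides of the
first formula have the same polar parts. Both are tame and vanish at $+\infty$, hence they are equal. The second
formula is the limit of the first at $-\infty$.
\end{proof}

\subsection{The action of $\g$}

\begin{lemma}\label{lX}
Let $u(y)$ be a tame function with values in $\g\otimes R$, regular at $x_1,\dots,x_m$, such that $u(+\infty)$ exists
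and lies in $(\h\oplus\n_+)\otimes R$. Write $G^{-1}uG=X_-+X_0+X_+$ according to $\g=\n_-\oplus\h\oplus\n_+$.

{\rm(a)} The polar part of $X_0$ at $x_a$ is $(u(x_a),\eta_a)\,\al_{(a)}/(x_a-y)$. In particular, $\ep_aX_0$ is
regular at $x_a$.

{\rm(b)} Suppose that $X_-$ has no poles outside the sets $x_a+2\pi\ii\Z$. Let $c_a\in R$ satisfy
$\ep_ac_a=(\al_{(a)},\ep_aX_0(y))|_{y=x_a}$. Then
\[
u(y)\,G(y)v_j=\Big((\La_j,X_0(y))-\sum_ac_aD_a\Big)\,G(y)v_j .
\]
\end{lemma}

\begin{proof}
The function $Y=P_a^{-1}uP_a=Y_-+Y_0+Y_+$ is regular at $x_a$, and
\[
G^{-1}uG=L_a^{-1}YL_a=Y-\frac{[\hat f_a,Y]}{x_a-y}.
\]
By invariance of the form, the $\h$-component of $[\hat f_a,Y]$ is $-(Y,\hat f_a)\al_{(a)}$, and
$(Y(x_a),\hat f_a)=(u(x_a),\eta_a)$. This proves (a).

The root $\al_{(a)}$ is simple, so $[f_{(a)},\n_+]\subset\h\oplus\n_+$. Hence the $\n_-$-component of $[\hat f_a,Y]$ is
$[\hat f_a,Y_-]+(\al_{(a)},Y_0)\hat f_a$. It follows that $X_-=L_a^{-1}Y_-L_a-(\al_{(a)},Y_0)\hat f_a/(x_a-y)$, and
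\[
GX_-G^{-1}=P_aY_-P_a^{-1}-\frac{(\al_{(a)},Y_0)\,P_a\hat f_aP_a^{-1}}{x_a-y}.
\]
Since $\ep_aY_0=\ep_aX_0$, the polar part of this function at $x_a$ is $-c_a\eta_a/(x_a-y)$. By Lemma \ref{lD}, the
tame function $GX_-G^{-1}+\sum_ac_a(D_aG)G^{-1}$ has no poles. It vanishes at $+\infty$. Thus
$GX_-=-\sum_ac_aD_aG$. It remains to note that $uGv_j=G(X_-+X_0+X_+)v_j$ and $X_+v_j=0$.
\end{proof}

\begin{proposition}\label{pE}
For $\al\in\Sigma_s$ and $e\in\g_\al$ we have $e\,W=\sum_a(e,\eta_a)\,T_aW$, where
\[
T_a=\sum_j(\al_{(a)},\La_j)\frac{t_a}{t_a-z_j}-\sum_{b\ne a}(\al_{(a)},\al_{(b)})\frac{t_a}{t_a-t_b}\,D_b .
\]
\end{proposition}

\begin{proof}
Since $\sigma e=e$, Lemma \ref{lX} applies to the constant function $u=e$. The function $X_0$ is tame and vanishes at
$+\infty$. So part (a) gives
\[
X_0(y)=\sum_a(e,\eta_a)\,q_0(x_a-y)\,\al_{(a)} .
\]
As $\ep_b\eta_b=0$, we may take $c_b=\sum_{a\ne b}(e,\eta_a)(\al_{(a)},\al_{(b)})\,q_0(x_a-x_b)$. Apply part (b) to the
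$j$-th factor of $W$, with $y=y_j$, and sum over $j$. The Leibniz rule for $D_b$ gives the formula.
\end{proof}

\section{Proof of Theorem \ref{tWall}}\label{sWall}

Consider the element $C\otimes W$ of $U(\n_-)\otimes V\otimes R$. We have
$\sum_p(e^p_\al,\eta_a)e^p_{-\al}=\eta_{a,\al}$. So Proposition \ref{pE} and Lemma \ref{lD} give
\begin{equation}\label{key}
\sum_{\al\in\Sigma_s}\Om_\al\,(C\otimes W)=\sum_a\sum_{\al\in\Sigma_s}\eta_{a,\al}C\otimes T_aW
=\sum_aD_aC\otimes T_aW .
\end{equation}

For $S\subset\{1,\dots,m\}$ with complement $S'$ put
\[
\psi_S=\frac{\chi_s}{t_1\cdots t_m}\ C_S\otimes W_{S'},\qquad\Psi_\beta=\sum_{S:\ \al_S=\beta}\psi_S .
\]
The function $\psi_S$ is rational in $t$. Indeed, the factors $(t_a/t_b)^{(s,\beta)}$ in (\ref{kernel}) telescope and
cancel the powers of $t_1,\dots,t_m$ in $\chi_s$. The only power left over is $t_a^{-(s,\al_S)}$, for the last letter
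$a$ of a word in $C_S$, and $(s,\al_S)\in\Z$ if $C_S\ne0$. The cancellation of poles in the proof of Lemma \ref{lSlope}
applies to $C_S$ and to $W_{S'}$. So $\psi_S$ is regular outside $\D$.

The function $\Psi_\beta$ takes values in $U(\n_-)[-\beta]\otimes V[\nu+\beta]$. It vanishes for $\beta\notin Q_s$, by
Lemma \ref{lG}(c). By (\ref{Wphi}) and (\ref{Wplus}),
\begin{equation}\label{ends}
\Psi_0=1\otimes z^s\phi_s^-,\qquad z^s\phi_s^+=\sum_\beta\mu(\Psi_\beta).
\end{equation}

In (\ref{key}) take the coefficient of $\ep_1\cdots\ep_m$, and then the component of weight $-\beta$ in the first
factor. We obtain
\begin{equation}\label{key2}
\sum_{\al\in\Sigma_s}\Om_\al\Psi_{\beta-\al}=\sum_{S:\ \al_S=\beta}\tau_S\,\psi_S,
\end{equation}
where
\[
\tau_S=\sum_{a\in S}\Big(\sum_j(\al_{(a)},\La_j)\frac{t_a}{t_a-z_j}
-\sum_{b\in S'}(\al_{(a)},\al_{(b)})\frac{t_a}{t_a-t_b}\Big).
\]

We now integrate by parts along $\partial_S$. For $a,b\in S$ we have $\partial_S\log(t_a-t_b)=1$. So (\ref{Phi}) gives
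\begin{align*}
\partial_S\log\Phi&=-\tau_S+\sum_{a<b,\ a,b\in S}(\al_{(a)},\al_{(b)})
-\sum_{a\in S}\big(\al_{(a)},\la-\tfrac12\nu-\tfrac12\al_{(a)}\big)\\
&=-\tau_S-d_{\al_S}(\la).
\end{align*}
The element $C_S$ depends only on the differences $x_a-x_b$ with $a,b\in S$, and $W_{S'}$ does not depend on the $x_a$
with $a\in S$. Hence $\partial_S(C_S\otimes W_{S'})=0$, and
\[
\sum_{a\in S}\frac{\partial(t_a\psi_S)}{\partial t_a}=-(s,\al_S)\,\psi_S .
\]
In (\ref{equiv}) take $\vartheta_a=t_a\psi_S$ for $a\in S$, and $\vartheta_a=0$ otherwise. The last two formulae give
\[
\tau_S\,\psi_S\ \sim\ -\big(d_{\al_S}(\la)+\ka(s,\al_S)\big)\psi_S=-d_{\al_S}(\la+\ka s)\,\psi_S .
\]
So (\ref{key2}) becomes
\[
d_\beta(\la+\ka s)\,\Psi_\beta\ \sim\ -\sum_{\al\in\Sigma_s}\Om_\al\Psi_{\beta-\al}.
\]
This is the recursion (\ref{abrr}) at the $s$-regular point $\la+\ka s$. If $\beta\notin Q_s$ or $V[\nu+\beta]=0$, then
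both $\Psi_\beta$ and $J_\beta$ vanish. Induction on $\beta$, starting from the first formula of (\ref{ends}), gives
$\Psi_\beta\sim J_\beta(\la+\ka s)\,z^s\phi_s^-$ for all $\beta$. The second formula of (\ref{ends}) now gives
$z^s\phi_s^+\sim\B_{s,V}(\la+\ka s)\,z^s\phi_s^-$. \qed

\section{Proof of Theorems \ref{main} and \ref{maingen}}\label{sProof}

First let $K_\om$ be given by (\ref{Kgeneral}), and move the slope along the segment from $s_0$ to $s_0+\om$. Let
$0<\beta\le\nu_0$. If $(\om,\beta)=0$, then $(s,\beta)$ is constant on the segment and is not an integer. Otherwise
$(s,\beta)$ increases strictly. Hence
\[
\phi^-_{s_1}=\phi_{s_0},\qquad\phi^-_{s_{p+1}}=\phi^+_{s_p},\qquad\phi_{s_0+\om}=\phi^+_{s_L}.
\]
Apply Theorem \ref{tWall} at $s_1,\dots,s_L$, and use Lemma \ref{lSlope}. This gives
$\chi_\om\phi=z^\om\phi_{s_0+\om}\sim K_\om(z,\la)\phi$.

Now let $\g$ be simple, and let $K_\om$ be given by (\ref{Ksimple}) for any shortest gallery. Take $s_0\in\mathcal A$
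satisfying (\ref{s0}). The walls and the hyperplanes $(s,\al)=j$, $\al\in\Sigma_+$, $j\in\Z$, form a locally finite
arrangement. Join $s_0$ to $s_0+\om$ by a path that follows the gallery and meets the hyperplanes of this arrangement
transversally, one at a time. At a crossing point $s$, all $\beta$ with $0<\beta\le\nu_0$ and $(s,\beta)\in\Z$ are positive
multiples of one another. So the weight functions on the two sides are $\phi_s^-$ and $\phi_s^+$.

If the path stays inside an alcove at $s$, then $\Sigma_s$ is empty, and $\phi_s^+\sim\phi_s^-$ by Theorem \ref{tWall}.
Otherwise it crosses the hyperplane $(s,\al^p)=j_p$ in the direction in which $(s,\al^p)$ increases. Then
$\Sigma_s=\{\al^p\}$, and Theorem \ref{tWall} gives $\phi_s^+\sim\B_V^{[\al^p,j_p]}(z,\la)\,\phi_s^-$. Composing these
relations and using Lemma \ref{lSlope}, we again obtain $\chi_\om\phi\sim K_\om(z,\la)\phi$.

For $\ka\ne0$, multiply this relation by $\Phi(z,t;\la)^{1/\ka}$ and integrate over $\gamma(z)$. The result is (\ref{dyn}). \qed

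\section{Proof of Theorems \ref{tCompat} and \ref{tDet}}\label{sAppl}

The functions $\vartheta_a$ in the proofs of Theorems \ref{tKZ} and \ref{maingen} have poles whose orders are bounded
independently of $\la$ and $\ka$. So for large $\la$ the integrals $u_w$ satisfy the KZ equations, and they satisfy
(\ref{dyn}) for any given finite set of $\om$.

\subsection{Proof of Theorem \ref{tCompat}}
Fix $\zeta\in\h$ with all $(\zeta,\al_k)$ real and sufficiently big. Put $\la=-\ka\zeta$ and let $\ka\to\infty$. By
(\ref{Phisym}), $\Phi^{1/\ka}$ tends to $\chi_{-\zeta}$. By dominated convergence, $u_w$ tends to the integral of
$\chi_{-\zeta}\phi$.

Consider the term of $\phi$ labelled by a distribution $w'$. Integrate over its letters from left to right in each word. By
Cauchy's formula, the integration over $t_a$ gives zero unless $t_a^{w'}$ lies inside the loop of $t_a$. In that case it
multiplies by $2\pi\ii$ and substitutes $t_a=t_a^{w'}$. The condition holds for all $a$ only if every word $w'_j$ is a
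subsequence of $w_j$, that is, only if $w'=w$. Therefore
\begin{equation}\label{limit}
u_w(z,-\ka\zeta)\longrightarrow(2\pi\ii)^m\,z^{-\zeta}f_wv .
\end{equation}
The vectors $f_wv$ span $V[\nu]$. Hence so do the $u_w$, on a nonempty open set of $(z,\la,\ka)$.

We may assume that on this set $\la$, $\la+\ka\om$ and $\la+\ka\om+\ka\om'$ are large, and that no denominator vanishes. The
difference of two versions of $K_\om$ annihilates all $u_w$. So do the differences
\[
K_{\om+\om'}(z,\la)-K_{\om'}(z,\la+\ka\om)K_\om(z,\la),\qquad
\nabla_i(\ka,\la+\ka\om)K_\om(z,\la)-K_\om(z,\la)\nabla_i(\ka,\la).
\]
The last one is a differential operator of order zero. So all three differences vanish on the open set. Up to scalar factors
they are rational in $z,\la,\ka$, hence they vanish identically. \qed

\subsection{Proof of Theorem \ref{tDet}}
Let $c(z,\la)$ be the ratio of the determinant to $\Theta(z,\la)$. The trace of $r(z_i/z_j)^{(ij)}$ is
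$\frac12\coth\frac{y_i-y_j}2\,\tr\Om^{(ij)}$. So the KZ equations show that $c$ is locally constant in $z$.

If $v\in V[\nu+k\al]$ and $E_\al v=0$, then $F_\al^kv$ is multiplied under $\B_V^\al(\la)$ by
\[
\prod_{l=1}^k\frac{(\la+\frac12(\nu+l\al),\al)}{(\la-\frac12(\nu+l\al),\al)} .
\]
This is the Chu--Vandermonde summation applied to (\ref{Balpha}), cf. \cite[Section 2.5]{TV}. The same computation shows that
$\B_V^\al(\la)$ preserves the filtration of $V[\nu]$ by the subspaces $F_\al^kV[\nu+k\al]$, and acts by this scalar on the
$k$-th quotient. Hence
\[
\det\B_V^\al(\la)=\prod_{k\ge1}
\left(\frac{(\la+\frac12(\nu+k\al),\al)}{(\la-\frac12(\nu+k\al),\al)}\right)^{\varrho_{\al,k}} .
\]
By (\ref{Ksimple}), $\det K_\om(z,\la)=\Theta(z,\la+\ka\om)/\Theta(z,\la)$. Thus $c(\la-\ka\om_k^\vee)=c(\la)$ for large $\la$.
In particular, $c(\la)=c(\la_N)$ for all positive integers $N$, where $\la_N=\la-N\ka\sum_k\om_k^\vee$.

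Let $N\to\infty$. In $u_w(z,\la_N)$ we may replace $\delta$ by $\delta/N$, by Cauchy's theorem. For a letter $a$ of $w_j$ substitute
$x_a=y_j+\xi_a/N$. Then the $\xi_a$ run over fixed nested contours around the negative real axis. Let $\nu_j^w$ be the weight of
the $j$-th factor of $f_wv$. We have
\[
\chi_{\la_N/\ka}=\prod_jz_j^{(\la_N,\nu_j^w)/\ka}\ \prod_ae^{\xi_a}\ \prod_ae^{-(\la,\al_{(a)})\xi_a/(\ka N)} .
\]
The factors of (\ref{Phisym}) that involve only one word and its point $y_j$ have the form $[\xi/N]$, and $N[\xi/N]\to\xi$. The other
factors have nonzero limits. The form $\phi\,dt_1\cdots dt_m$ also has a limit. None of these limits depends on $\la$. Remove the
powers of $N$ and the factors $z_j^{(\la_N,\nu_j^w)/\ka}$. For big $N$ the remaining integrand is bounded by a constant times
$\prod_ae^{\re\xi_a/2}$. Therefore
\[
u_w(z,\la_N)=N^{p_w/\ka}\prod_jz_j^{(\la_N,\nu_j^w)/\ka}\ \big(U_w+o(1)\big),
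\]
where $p_w$ is independent of $\la$ and $\ka$, and the integral $U_w$ is independent of $\la$. The residue computation that gave
(\ref{limit}) shows that $U_w\to(2\pi\ii)^mf_wv$ as $\ka\to\infty$.

We have $\sum_l(\la_N,\nu_j^{w^l})=\tr\la_N^{(j)}$. By Stirling's formula, each ratio of gamma functions in $\Theta(z,\la_N)$ is
asymptotic to $(N\operatorname{ht}\al)^{(\nu+k\al,\al)/\ka}$, where $\operatorname{ht}\al$ is the height of $\al$. Hence
\[
c(\la)=c(\la_N)=N^{p/\ka}\big(c_0+o(1)\big).
\]
Here $p$ is independent of $\la$ and $\ka$, the number $c_0$ is independent of $\la$, and $c_0\ne0$ if $|\ka|$ is big. If $p\ne0$,
then a big $\ka$ with $\re(p/\ka)>0$ makes the right side unbounded in $N$, which is impossible. So $p=0$, and $c(\la)=c_0$ for every
$\ka\ne0$. \qed

\section*{Appendix A: Proof of Theorem \ref{tKZ}}

We use Section \ref{sGroup} with $s=0$, so that $W_{\{1,\dots,m\}}=t_1\cdots t_m\,\phi$. Put
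$\bar q(x)=q_0(x)-\frac12$. This is the logarithmic derivative of $[x]$. Fix $i$, and fix a linear form $\ell$ on $V_i$ that vanishes on
all but finitely many weight spaces. Put
\[
g=\ell\big(G(y_i)v_i\big)\in R,\qquad u(y)=(\ell\otimes1)\big(r(e^{y_i-y})\,G(y_i)v_i\big)\in\g\otimes R,
\]
where the first factor of $r$ acts on $V_i$. Since $r(e^{y_i-y})=q_0(y_i-y)\,\Om-\Om^-$, the function $u$ satisfies the assumptions
of Lemma \ref{lX}. We determine $X_0$ from three observations.

First, the $\h$-component of $u(+\infty)$ is $-\frac12\big(\La_i-\sum_a\al_{(a)}D_a\big)g$. Second, Lemma \ref{lD} and the identity
$q_0(x)+q_0(-x)=1$ give
\[
(u(x_a),\eta_a)=-q_0(x_a-y_i)\,\ell\big(\eta_aG(y_i)v_i\big)=-D_ag .
\]
Third, let $Z/(y_i-y)$ be the polar part of $G^{-1}uG$ at $y_i$. By invariance of the form, $(Z,\xi)=\ell(G(y_i)\,\xi v_i)$ for all
$\xi\in\g$. So $Z$ has no $\n_-$-component, and its $\h$-component is $g\La_i$.

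Thus Lemma \ref{lX}(b) applies, with
\[
X_0(y)=\Big(\bar q(y_i-y)\,\La_i-\sum_a\bar q(x_a-y)\,\al_{(a)}D_a\Big)g .
\]
Let $D_a^{(j)}$ denote $D_a$ applied to the $j$-th factor of $W$ only. Since $\ell$ is arbitrary, we obtain for $j\ne i$
\begin{align*}
r(z_i/z_j)^{(ij)}W=\Big(&(\La_i,\La_j)\,\bar q(y_i-y_j)-\sum_a(\al_{(a)},\La_j)\,\bar q(x_a-y_j)D_a^{(i)}\\
&-\sum_b(\La_i,\al_{(b)})\,\bar q(y_i-x_b)D_b^{(j)}\\
&+\sum_{a\ne b}(\al_{(a)},\al_{(b)})\,\bar q(x_a-x_b)D_a^{(i)}D_b^{(j)}\Big)W .
\end{align*}
Let $\phi^S$ be the sum of the terms of $\phi$ in which the set of letters of $w_i$ is $S$. It is regular outside $\D$, as in Lemma
\ref{lSlope}. Sum the last formula over $j\ne i$ and compare with (\ref{Phisym}). This gives
\[
\Big(\la^{(i)}+\sum_{j\ne i}r(z_i/z_j)^{(ij)}\Big)\phi
=\sum_S\Big(\Big(z_i\frac{\partial}{\partial z_i}+\partial_S\Big)\log\Phi\Big)\,\phi^S .
\]
The function $t_1\cdots t_m\,\phi^S$ is annihilated by $z_i\partial/\partial z_i+\partial_S$. Therefore
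\[
\nabla_i(\ka,\la)\big(\Phi^{1/\ka}\phi\big)
=-\ka\sum_S\sum_{a\in S}\frac{\partial}{\partial t_a}\big(t_a\,\Phi^{1/\ka}\phi^S\big),
\]
which proves the theorem. \qed

\section*{Appendix B: Formulae for $sl_N$, $G_2$ and affine Lie algebras}

{\bf The case of $sl_N$.} Let $f_k=e_{k+1,k}$ and $s=0$. For $k<l$ put
\[
g_{l,k}=\sum q_0(x_{a_k}-x_{a_{k+1}})\cdots q_0(x_{a_{l-1}}-y)\ \ep_{a_k}\cdots\ep_{a_{l-1}},
\]
where $a_p$ runs over the letters of colour $p$. Let $\widetilde G$ be $G$ with every $\ep_a$ replaced by $-\ep_a$. In the vector
representation, $\widetilde G^{-1}=A(\widetilde G)$ is the matrix $1+\sum_{k<l}g_{l,k}e_{l,k}$. This matrix is the product of the
matrices $\exp(g_{l,k}e_{l,k})$, with $l$ increasing from left to right. The representation is faithful on $\n_-$. So Lemma \ref{lG}(c)
gives
\[
\widetilde G=\exp(-g_{N,N-1}e_{N,N-1})\cdots\exp(-g_{2,1}e_{2,1}).
\]
Expand the exponentials. We find that $(-1)^m\phi$ is the sum of the rational function of \cite[Section 4]{MV} over all permutations
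of the variables that preserve colours. For the cycles used in \cite{MV} all these summands have the same integral. So Theorem
\ref{main} contains the main theorem of \cite{MV}.

\smallskip
{\bf The case of $G_2$.} Let $\al_1$ be short and $\al_2$ long. Then
\[
K_{\om_2^\vee}=z^{\om_2^\vee}\ \B_V^{[3\al_1+2\al_2,1]}\,\B_V^{[3\al_1+\al_2,0]}\,\B_V^{[2\al_1+\al_2,0]}\,
\B_V^{[3\al_1+2\al_2,0]}\,\B_V^{[\al_1+\al_2,0]}\,\B_V^{[\al_2,0]} .
\]
The operator $\B_V^{[\al,j]}$ is obtained from the series (\ref{Balpha}) by replacing $E_\al$, $F_\al$ and $(\la,\al)$ by
$\sum_iz_i^{-j}E_\al^{(i)}$, $\sum_iz_i^jF_\al^{(i)}$ and $(\la,\al)+j\ka$.

\smallskip
{\bf Imaginary roots.} Let $\g$ be an untwisted affine Lie algebra with minimal positive imaginary root $\delta$. Suppose that the level
$\ell=(\nu,\delta)$ is not zero, and that $\Sigma_s=\{k\delta\mid k\in q\Z_{>0}\}$ for a positive integer $q$. The corresponding root
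vectors generate a Heisenberg algebra. We have $d_{k\delta}(\la)=kb$, where $b=(\la,\delta)-\ell/2$. The solution of (\ref{abrr}) is
\[
\sum_\beta J_\beta(\la)\,v=\exp\Big(-\sum_{k\in q\Z_{>0}}\frac{\Om_{k\delta}}{kb}\Big)(1\otimes v).
\]
The operators $M_{k,p}=e^p_{-k\delta}e^p_{k\delta}/(k\ell)$ commute and are diagonalizable on $V[\nu]$, with eigenvalues in
$\Z_{\ge0}$. They satisfy $(e^p_{-k\delta})^l(e^p_{k\delta})^l=l!\,(k\ell)^l\binom{M_{k,p}}{l}$. The binomial theorem gives
\[
\B_{s,V}(\la)=\left(\frac{(\la,\delta)+\ell/2}{(\la,\delta)-\ell/2}\right)^{M},\qquad
M=\sum_{k\in q\Z_{>0}}\sum_pM_{k,p}.
\]

\end{document}
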